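\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\begin{document}

\title[Cayley graphs of small algebraic degree]{Groups all of whose undirected Cayley graphs have small algebraic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group of order $n$. The algebraic degree of a graph is the degree over $\Q$ of the field generated by its adjacency eigenvalues, so that the integral graphs are those of algebraic degree $1$. Abdollahi and Jazaeri, and independently Ahmady, Bell and Mohar, showed that a non-abelian group $G$ has a non-integral undirected Cayley graph unless it is $S_3$, $C_3\rtimes C_4$ or $Q_8\times C_2^r$. In this paper we prove that, with the same exceptions, $G$ has an undirected Cayley graph of algebraic degree at least $n^{c\sqrt n}$, where $c>0$ is an absolute constant. This is best possible apart from the value of $c$. It follows that the largest non-abelian group, other than the groups $Q_8\times C_2^r$, all of whose undirected Cayley graphs have algebraic degree at most $k$ has order $\Theta((\log k/\log\log k)^2)$.
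\end{abstract}
\maketitle

\section{\bf Introduction}
Let $G$ be a finite group and let $S$ be an inverse closed set of non-identity elements of $G$. Joining $a$ to $sa$ for all $a\in G$ and $s\in S$ gives the undirected Cayley graph $Cay(G,S)$. The study of integral graphs, those whose adjacency eigenvalues are all integers, goes back to Harary and Schwenk \cite{HS}. M\"onius, Steuding and Stumpf \cite{MSS} measure the failure of integrality by the \emph{algebraic degree} of a graph. This is the degree over $\Q$ of its \emph{splitting field}, the field generated by all its eigenvalues. We write $D(G)$ for the largest algebraic degree of an undirected Cayley graph over $G$.

Klotz and Sander \cite{KS} found the abelian groups with $D(G)=1$. The non-abelian ones were found by Abdollahi and Jazaeri \cite{AJ} and independently by Ahmady, Bell and Mohar \cite{ABM}. Est\'elyi and Kov\'acs \cite{EK} showed that it suffices to test graphs of valency at most $6$. Recently Arezoomand, Abdollahi, Feng and Akhlaghi \cite{AAFA} called $G$ \emph{Cayley $k$-integral} if $D(G)\le k$, and settled the case $k=2$: their non-abelian examples are the groups $Q_8\times C_2^r$ and $22$ others. Outside explicit lists, these results say that $D(G)\ge2$ and $D(G)\ge 3$. We find the true order of growth.

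\begin{thm}\label{main}
There is an absolute constant $c>0$ such that every non-abelian group $G$ of order $n$ satisfies
$$D(G)\ge n^{c\sqrt n},$$
unless it is isomorphic to one of the following groups, for which $D(G)=1$:
\begin{enumerate}
\item the symmetric group $S_3$,
\item the non-abelian group $C_3\rtimes C_4$,
\item $Q_8\times C_2^r$ for some integer $r\ge0$.
\end{enumerate}
The bound is best possible apart from the value of $c$, since the extraspecial $2$-group of minus type and order $n$ has $D(G)\le(\sqrt{n/8})!$.
\end{thm}

Together with the easy abelian case, this describes the Cayley $k$-integral groups for all $k$.

\begin{thm}\label{allk}
Let $k\ge3$. The finite Cayley $k$-integral groups are:
\begin{enumerate}
\item the abelian groups whose exponent $e$ satisfies $\varphi(e)\le 2k$,
\item the groups $Q_8\times C_2^r$, $r\ge0$,
\item finitely many other groups, the largest of which has order between two positive absolute constant multiples of $(\log k/\log\log k)^2$.
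\end{enumerate}
\end{thm}

We do not determine the best constant. In particular we leave open whether $D(G)\ge\lfloor\sqrt{n/8}\rfloor!$ for all large non-abelian $G\not\cong Q_8\times C_2^r$. The proof uses the classification of finite simple groups, and $c$ is ineffective because of Siegel's theorem. The theorem of \cite{AJ,ABM} enters the lower bound only for groups of bounded order.

The main difficulty is that an irreducible representation can have about as many matrix entries as there are binary choices in $S$. We therefore make $S$ commute with idempotents of a subgroup. This splits the representations into smaller pieces, on which $S$ can be prescribed modulo several primes. Two situations need other arguments: groups with small character degrees, and certain Frobenius groups.

Throughout, $C_m$ is the cyclic group of order $m$, $Q_8$ is the quaternion group, and $A_m$, $S_m$ are the alternating and symmetric groups. The group $G$ has order $n$ and exponent $e$, $E$ is the field of $e$th roots of unity, and $L=\log n$. The \emph{weight} of a set $X\subseteq\mathrm{Irr}(G)$ is $\sum_{\chi\in X}\chi(1)^2/n$. We denote by $d$ the least integer such that the characters of degree at most $d$ have weight greater than $1/2$. Thus those of degree at least $d$ have weight at least $1/2$. A subset of $G$ is identified with its sum in $\Z G$. We allow $1\in S$, which only shifts the spectrum. An element of a group ring is \emph{symmetric} if it is fixed by the linear map $g\mapsto g^*=g^{-1}$. The distance from $x$ to the nearest integer is $\|x\|$. In the proofs $n$ exceeds a suitable absolute constant, and the constants in $O(\cdot)$ and $\gg$ are absolute.

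\section{\bf Preliminaries}
We first collect the results quoted in the sequel.

\begin{thm}\label{known}
\begin{enumerate}
\item {\rm(Linnik, Siegel; see \cite[Chapters 5 and 18]{IK})} There is a constant $c_0\ge4$ such that, for $\varepsilon>0$ and $x\ge\max(q^{c_0},x_0(\varepsilon))$, at least $x^{1-\varepsilon}/q$ primes $\ell\le x$ satisfy $\ell\equiv1\pmod q$.
\item \cite{CHMN} A finite group whose irreducible characters have degree at most $M$ has an abelian subgroup of index at most $M^8$.
\item \cite{FT} If $q$ is prime, a finite complex linear group of degree less than $(q-1)/2$ has a normal Sylow $q$-subgroup.
\item \cite{J} A transitive group of prime degree $p$ containing a $(p-1)$-cycle is $AGL_1(p)$ or $S_p$.
\item \cite{LMP} Let $B_1,\dots,B_k$ be generating sets of a non-trivial finite abelian group $A$ of exponent $P$, where $k>2P\log\log_2|A|$. Then every element of $A$ is a subset sum of the multiset union of the $B_i$.
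\item \cite{R} Put $F(q,a)=\prod_{i=1}^a(1-q^{-i})$. If the $g_i$ are distinct monic irreducibles and $\prod g_i^{a_i}$ has degree $m$, then a uniform matrix in $M_m(\F_q)$ has this characteristic polynomial with probability $q^{-m}F(q,m)/\prod_iF(q^{\deg g_i},a_i)$.
\item \cite{CM} An absolutely irreducible polynomial of degree $k$ in $N$ variables over $\F_q$ has $q^{N-1}(1+O(k^5q^{-1/2}))$ zeros in $\F_q^N$.
\item \cite{D} A non-zero algebraic integer of degree $k$ which is not a root of unity has a conjugate of modulus at least $2^{1/(4k)}$.
\item \cite{AD} Multiplicatively independent elements $\tau,\tau'$ of a number field of degree $N$ have logarithmic Weil heights satisfying $h(\tau)h(\tau')\gg N^{-1}(\log3N)^{-O(1)}$.
\end{enumerate}
\end{thm}

For $q\ge3$ the probability in (6) lies between $(1-2/q)q^{-m}$ and $8m^2q^{-m}$, because $F(q,a)\ge\exp(-2/q)$ and there are at most $q^i/i$ irreducibles of degree $i$. We fix $c_1=100c_0+200$.

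Let $C\le G$, let $\mu$ be a linear character of $C$ which is either trivial or not real, and put $\ee_\mu=|C|^{-1}\sum_{x\in C}\bar\mu(x)x$. Let $V_\chi$ afford $\chi\in\mathrm{Irr}(G)$. A \emph{component} is a pair $b=(\chi,\mu)$ with $\ee_\mu V_\chi\ne0$, where $(\chi,\mu)$ is identified with $(\bar\chi,\bar\mu)$. For a given $C$ there are at most $n$ components.

An inverse closed set $S$ commuting with $\ee_\mu$ acts on $\ee_\mu V_\chi$ as a Hermitian operator. Let $f_b$ be its characteristic polynomial, with one exception: if $\mu=1$ and $\chi$ has Frobenius--Schur indicator $-1$, that polynomial is a square and $f_b$ denotes its monic square root. The roots of $f_b$ are eigenvalues of $Cay(G,S)$. Put $m_b=\deg f_b$; when $C=1$ we also write $m_\chi$. The group $\Gal(E/\Q)$ permutes the components and $f_{\sigma b}=\sigma f_b$, so $f_b$ has coefficients in the fixed field $K_b$ of the stabilizer of $b$. A \emph{family} is a Galois stable set of components, for one subgroup $C$, whose characters $\mu$ are all Galois conjugate.

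For every prime $\ell$ fix an embedding $\overline\Q\subset\overline\Q_\ell$, with valuation $v_\ell$. Suppose that $\ell\nmid2n$ and that $\mu$ has values in $\Z_\ell$, and let $O_b$ be the ring of integers of $K_b\Q_\ell$. The ring $\Z_\ell G$ is a product of matrix rings over unramified extensions of $\Z_\ell$. Hence $S$ acts on $b$ through an element $X_b$ of the following $O_b$-module $J_b$.
\begin{itemize}
\item If $\mu\ne1$, then $J_b=M_{m_b}(O_b)$, and $\ee_\mu\Z_\ell G\ee_\mu=\prod J_b$.
\item If $\mu=1$, then $J_b$ consists of the self-adjoint operators of a unimodular symmetric, alternating or Hermitian form, according as the indicator of $\chi$ is $1$, $-1$ or $0$. The Hermitian form is over an unramified, possibly split, quadratic $O_b$-algebra. The symmetric part of $\ee_1\Z_\ell G\ee_1$ is $\prod J_b$.
\end{itemize}
Both products have one factor for each orbit of the Frobenius automorphism at $\ell$ on the components with the given $\mu$.

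Let $P$ be a product of powers of such primes. A random set $S$ as above is \emph{uniform modulo $P$} on a set of components if the residues $X_b\bmod\ell^a$ are independent and uniform, where $\ell^a\,\|\,P$ and, for each $\ell$, we take one $b$ from each Frobenius orbit meeting the set. For a family $\B$ choose one of its characters $\mu_0$, and let $\B_0$ be the set of its members of the form $(\chi,\mu_0)$. Then $\B_0$ meets every Galois orbit in $\B$, and $\B_0=\B$ if $\mu_0=1$. We call $\B$ \emph{free modulo $P$} if there is a random $S$ which is uniform modulo $P$ on $\B_0\cup\{b\}$ for every $b\in\B$.

\begin{lem}\label{real}
\begin{enumerate}
\item Let $F\in O_b[x]$ be monic of degree $m_b$. If $\mu\neq1$, or if $F$ has a monic factor of odd degree, then some element of $J_b$ has $f_b=F$.
\item If $C=1$, $\ell\equiv1\pmod e$ and $\ell>m_b\ge2$, then $\disc f_b$, as a polynomial function on $J_b/\ell J_b$, has a non-singular zero.
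\end{enumerate}
\end{lem}
\begin{proof}
(1) For $\mu\ne1$ take a companion matrix. Let $\mu=1$. On $O_b[x]/(F)$, the coefficient of $x^{\deg F-1}$ in a product is a unimodular symmetric form for which $x$ is self-adjoint. If $F=F_1F_2$ with $\deg F_1$ odd, take the orthogonal sum of the forms for $F_1$ and $F_2$. Scaling the first by a unit gives any discriminant, and so any unimodular symmetric form of this rank. Unimodular alternating and Hermitian forms are determined by their rank. We obtain them by tensoring with an alternating plane or with the quadratic algebra.

(2) The operator $\left(\begin{smallmatrix}0&u\\1&0\end{smallmatrix}\right)\oplus\mathrm{diag}(1,\dots,m_b-2)$ is self-adjoint for the sum of a hyperbolic plane and any diagonal form. Its discriminant has a simple zero at $u=0$. As in (1), this covers all cases except a symmetric form of rank $2$. In that case the image of $G$ is dihedral. The eigenlines of a non-central rotation are isotropic and defined over $\Z_\ell$, so the form is hyperbolic.
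\end{proof}

The next lemma gives two ways of bounding a degree from below. The use of ramified primes to separate fields, as in part (2), follows Dvornicich and Zannier \cite{DZ}.

\begin{lem}\label{count}
Let $\Omega$ be the splitting field of a Cayley graph over $G$.
\begin{enumerate}
\item Let $K$ be a number field and let the polynomials $f_i\in K[x]$, of degrees $m_i\ge3$, split in $K\Omega$. Suppose that $\Gal(f_i/K)$ contains $A_{m_i}$, and equals $S_{m_i}$ if $m_i\le4$. Let $\Omega_i$ be the splitting field of $f_i$ over $K$ if $m_i\ge5$, and $K(\sqrt{\disc f_i})$ otherwise. If the $\Omega_i$ are pairwise distinct, then $\log[\Omega:\Q]\ge\frac16\sum m_i\log m_i$.
\item Let $\delta_b$ be integers of $E$ with $\sqrt{\delta_b}\in\Omega$, indexed by a $\Gal(E/\Q)$-set so that $\delta_{\sigma b}=\sigma\delta_b$. Say that $b$ \emph{owns} a prime $\ell\nmid n$ if $v_\ell(\delta_b)=1$ and $v_\ell(\delta_{b'})=0$ for all $b'\ne b$. If $t$ indices lie in orbits containing an owner of a prime, then $[\Omega:\Q]\ge2^t$.
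\end{enumerate}
\end{lem}
\begin{proof}
(1) Each $f_i$ gives a chief factor of $\Gamma=\Gal(K\Omega/K)$, namely $A_{m_i}$ if $m_i\geq 5$ and $C_3$ otherwise. It has order at least $m_i^{m_i/6}$ and centralizer $\Gal(K\Omega/\Omega_i)$. So these factors are pairwise non-isomorphic as $\Gamma$-groups, and by the Jordan--H\"older theorem they all occur in one chief series.

(2) By conjugation, each of the $t$ numbers $\delta_b$ has valuation $1$ at a prime of $E$ where all the others are units. Hence they are independent in $E^\times/E^{\times2}$.
\end{proof}

\begin{prop}\label{force}
Let the family $\B$ be free modulo $P$. Suppose that either
\begin{enumerate}
\item $P=\ell_1\ell_2\ell_3\ell^3$ with four distinct primes, and $m_b\ge3\ell L$ for all $b\in\B$; or
\item $P$ is a product of at least $7L$ distinct primes congruent to $1$ modulo $n$, $\mu_0\ne1$, and $m_b\ge3$ for all $b\in\B$.
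\end{enumerate}
Then $\log D(G)\ge\frac16\sum_{b\in\B}m_b\log m_b$.
\end{prop}
\begin{proof}
Using Lemma \ref{real}(1), we prescribe $f_b$ modulo $P$ for all $b\in\B_0$ by conditioning on the residues of the $X_b$. Each $X_{b'}$ with $b'\notin\B_0$ remains a uniform matrix modulo $P$.

We begin with van der Waerden's three prime argument. At three of the primes, namely $\ell_1,\ell_2,\ell_3$ in case (1), make $f_b$ separable with irreducible factors of the following degrees, where $m=m_b$:
\begin{itemize}
\item $(m-1,1)$ at the first prime;
\item $(m-3,3)$ in case (1), and $(m)$ in case (2), at the second;
\item $(2,m-2)$ for odd $m$, and $(2,1,m-3)$ for even $m$, at the third.
\end{itemize}
Then $\Gal(f_b/K_b)$ is doubly transitive and contains a transposition, so it is $S_m$. Hence $\Gal(f_b/E)\ge A_m$. In case (2) it is $S_m$, as the primes split in $E$. By conjugation this holds for every $b\in\B$. We apply Lemma \ref{count}(1) with $K=E$. It remains to arrange that $\Omega_b\ne\Omega_{b'}$ for $b\ne b'$, and by conjugation we may assume that $b\in\B_0$.

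In case (2), give the discriminants of the $f_b$, $b\in\B_0$, pairwise distinct sequences of non-zero Legendre symbols at the remaining primes. Exactly half of the separable monic polynomials of a given degree $m\ge2$ over an odd prime field have square discriminant. So for $b'\notin\B_0$, by Theorem \ref{known}(6), each of these primes gives $b$ and $b'$ opposite symbols with probability at least $1/3$. Since $n^2(2/3)^{7L-3}<1$, some $S$ makes all the fields $E(\sqrt{\disc f_b})$ distinct, and then the $\Omega_b$ are distinct.

In case (1) we use wild ramification at $\ell$. Let $W\supset E$ be the maximal unramified extension of $\Q_\ell$. If $\Omega_b=\Omega_{b'}$, then $m_b=m_{b'}\ge7$ and the two sets of roots are isomorphic Galois sets over $E$. Therefore
\begin{equation}\label{iso}
W[x]/(f_b)\cong W[x]/(f_{b'}).
\end{equation}
For $a\in\overline\F_\ell^\times$ with Teichm\"uller lift $[a]$, put $g_a=x^\ell-[a](1+\ell[a])$. A monic polynomial congruent to $g_a$ modulo $\ell^3$ is a translate of an Eisenstein polynomial, and by Hensel's lemma it defines the field $W_a=W((1+\ell[a])^{1/\ell})$. If $W_a\cong W_{a'}$ over $W$, then by Kummer theory $(1+\ell[a'])(1+\ell[a])^{-i}$ is an $\ell$th power in $W$ for some $i$ prime to $\ell$. It is then $1$ modulo $\ell^2$, so $a^{\ell-1}=a'^{\,\ell-1}$.

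Put $j=\lceil2L\rceil$. For each Frobenius orbit in $\B_0$, of length $k$ say, choose a member $b$ and an element $a\in\F_{\ell^{kj}}$ such that $a^{\ell-1}$ generates this field. Up to conjugacy there are at least $(\ell^{kj-1}-2\ell^{kj/2})/(kj)>n$ choices for $a^{\ell-1}$, so we may take non-conjugate ones for different orbits. Prescribe
$$f_b\equiv x\,F(x)\prod_{a'}g_{a'}(x)\pmod{\ell^3}.$$
Here $a'$ runs over the $j$ conjugates of $a$ over the residue field $\F_{\ell^k}$ of $O_b$, and $F$ is irreducible modulo $\ell$ of degree $m_b-\ell j-1>j$. The factors are coprime modulo $\ell$, so $W[x]/(f_b)$ is a product of the fields $W_{a'}$ and copies of $W$. The other members of the orbit receive the other conjugates of $a$ over $\F_\ell$. Thus \eqref{iso} fails for any two members of $\B_0$.

If \eqref{iso} holds with $b'\notin\B_0$, then $f_{b'}$ modulo $\ell$ is divisible by the $\ell$th power of a polynomial of degree $j$. By Theorem \ref{known}(6) this has probability at most $8m_{b'}^2\ell^{-(\ell-1)j}<n^{-3}$. Hence some $S$ avoids \eqref{iso} for all pairs.
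\end{proof}

We now construct free families. The idea of comparing two recurrences in the next proof is Konyagin's \cite{K}.

\begin{lem}\label{rec}
Let $s$ be sufficiently large and let $R$ be a finite ring with $\log|R|\le s^{1/10}$. Let $\omega\in R$ be a unit such that $\omega^i-1$ is a unit for $1\le i\le\sqrt s$. If an additive map $\xi:R\to\mathbb R/\Z$ does not vanish on $\Z[\omega]$, then $\sum_{i=1}^s\|\xi(\omega^i)\|^2\ge\sqrt s$.
\end{lem}
\begin{proof}
Put $k=\lceil\log_2|R|\rceil$. It suffices to show that any $10k^2$ consecutive integers include one with $\|\xi(\omega^i)\|\ge1/(k+1)$. Suppose not. Replacing $\xi$ by a shift, we may assume that $\xi(\omega^i)$ has a real lift $y_i$ with $|y_i|<1/(k+1)$ for $0\le i<10k^2$.

By the pigeonhole principle there are monic polynomials $u,v$ of degree at most $k$, with coefficients $0,\pm1$, such that $u(\omega)=v(\omega^{4k})=0$. Consider the linear form $x^i\mapsto y_i$ on rational polynomials of degree less than $10k^2$. Its values on $x^iu(x)$ and $x^iv(x^{4k})$ are integers of modulus less than $1$, so they are zero. By B\'ezout's identity it vanishes on $x^ig(x)$ for $0\le i\le k$, where $g\in\Z[x]$ is the monic greatest common divisor of $u(x)$ and $v(x^{4k})$. Hence $\xi$ vanishes on $g(\omega)\Z[\omega]$.

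The roots of $v$ have modulus less than $2$, so those of $g$ have modulus less than $2^{1/(4k)}$. By Theorem \ref{known}(8) each is zero or a root of unity, of order at most $2k^2\le\sqrt s$. So $g(\omega)$ is a unit of the finite ring $\Z[\omega]$, a contradiction.
\end{proof}

We combine this with the inequality $|\cos\pi x|\le\exp(-2\|x\|^2)$. For the passage from approximate to exact independence, compare \cite{AGM}.

\begin{lem}\label{four}
Let $s$ be sufficiently large, let $\log P\le s^{1/11}$, and let every prime factor of $P$ be $1$ modulo $s$. There is a random set $I\subseteq\{1,\dots,\lfloor s/3\rfloor\}$ such that the sums $\sum_{i\in I}\zeta^i$, where $\zeta$ runs over the primitive $s$th roots of unity, are uniform in $\Z/P\Z$, and any four of them are independent.
\end{lem}
\begin{proof}
Consider the non-trivial additive characters $\psi$ of the vector of sums which involve at most four coordinates. Their number is $T\le(sP)^4$. We need a distribution under which they all have mean zero.

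First let $I$ be uniformly random. Apply Lemma \ref{rec} with $\omega$ a tuple of at most eight distinct roots $\zeta$; its powers span the product of the copies of $\Z/P\Z$, by the Vandermonde determinant. It follows that each $\psi$, and each quotient of two distinct ones, has mean of modulus at most $\eta=\exp(-\sqrt s)$.

If the required distribution does not exist, a separating hyperplane gives an everywhere positive function $F=\sum a_\psi\psi$ of $I$ with $\sum|a_\psi|^2=1$. Then
$$1-T\eta\le\Ex F^2\le(\max F)\,\Ex F\le T\eta,$$
which is false for large $s$.
\end{proof}

\begin{lem}\label{free}
Let $P$ be coprime to $2n$. A family is free modulo $P$ in each of the following cases:
\begin{enumerate}
\item $C=1$, and the characters occurring in it have weight $\theta\le1/(PL^3)$;
\item $\mu_0=1$ and $|C|\ge4P$;
\item $C$ is cyclic, $\mu_0$ has order $s$, and $s,P$ are as in Lemma \ref{four}.
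\end{enumerate}
\end{lem}
\begin{proof}
In (1) and (2) it suffices to realize every choice of residues by some $S$.

(1) For $\ell\mid P$ the family determines a quotient ring of $\F_\ell G$ of dimension $\theta n$. It has a basis of group elements, and every translate of this basis is a basis. So a random element of $G$ lies outside a given subspace of codimension $i$ with probability at least $i/(\theta n)$. Take a Poisson number, with mean $3\theta nL$, of independent random elements. Their span has expected codimension at most $\theta n\exp(-3L)\le n^{-2}$.

This sample meets the sets $\{g,g^{-1}\}$ independently, each with probability at most $6\theta L\le1/k$, where $k=\lceil5PL\rceil$. Hence, if we colour these sets at random with $k$ colours, a given colour class fails to span for a given $\ell$ with probability at most $n^{-2}$. As $P\le n/L^3$, there is a colouring in which every class spans for every $\ell\mid P$. The sets $\{g,g^{-1}\}$ of each colour then generate the symmetric part modulo $P$, and Theorem \ref{known}(5) applies.

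(2) A double coset $CgC$ consists of $k$ left cosets and also of $k$ right cosets, where $k$ divides $|C|$. Their intersections form a $k\times k$ array of cells of size $|C|/k$. If $T\subseteq CgC$ has $j$ elements in every row and column, then $T\ee_1=\ee_1T=jk\,\ee_1g\ee_1$. The cyclic diagonals of the array split into $|C|$ disjoint transversals. So if $CgC\ne Cg^{-1}C$, any $j\le|C|$ is possible, and we put $T\cup T^{-1}$ into $S$.

If $CgC=Cg^{-1}C$, index the cells so that inversion transposes the array. For $k\ge3$, the diagonals $\{(i,i+a):i\in\Z/k\Z\}$ with $1\le a<k/2$ supply at least $|C|/4$ transversals which, together with their inverses, are pairwise disjoint. For $k\le2$, each diagonal cell has inverse closed subsets of every even size up to $|C|/2$. In both cases there is an inverse closed $T$ for every even $j\le|C|/2$. Since $2k$ is prime to $P$, we obtain every symmetric element of $\ee_1(\Z/P\Z)G\ee_1$.

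(3) Let $C=\langle z\rangle$ and write $[g]$ for the orbit of $g$ under conjugation by $C$. The group $C$ permutes these classes by multiplication. Let $\mu$ have order $s$. Then $[g]\ee_\mu$ is a unit multiple of $\ee_\mu g\ee_\mu$, and it vanishes unless $s$ divides the length of the orbit of $[g]$.

Choose one class $[g]$ from each orbit of length divisible by $s$, counting an orbit and its inverse only once. In a self-inverse orbit, choose it so that $[g^{-1}]$ is $[g]$ or $z^{-1}[g]$. Take independent copies $I_g$ of the set in Lemma \ref{four}, and put $Y_g=\sum_{i\in I_g}z^i$ and
$$S=\sum_g\big(Y_g[g]+Y_g^*[g^{-1}]\big).$$
No class is repeated, because $I_g\subseteq[1,s/3]$. So $S$ is an inverse closed set commuting with $C$, and
$$S\ee_\mu=\sum_g\big(\mu(Y_g)[g]+\bar\mu(Y_g)[g^{-1}]\big)\ee_\mu.$$
The elements $[g^{\pm1}]\ee_\mu$ span $\ee_\mu(\Z/P\Z)G\ee_\mu$. For $\mu\ne\mu_0,\bar\mu_0$, all the coefficients in $S\ee_{\mu_0}$ and $S\ee_\mu$ are independent and uniform. Hence so are these two elements.
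\end{proof}

Part (1) of the next lemma is a quantitative form of a known criterion for symmetric elements to commute \cite{B}.

\begin{lem}\label{mass}
\begin{enumerate}
\item If $G$ is neither abelian nor $Q_8\times C_2^r$, then the characters with $m_\chi\ge2$ have weight at least $1/8$.
\item Every irreducible character of $G$ has degree at most $d^2$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that all symmetric elements of $\Q G$ commute. Let $\ee$ be the averaging idempotent of a subgroup and $x=(1-\ee)g\ee$. As $x+x^*$ commutes with $\ee$, we get $x=0$ for all $g$. So every subgroup is normal. By the Dedekind--Baer theorem $G=Q_8\times C_2^r\times A$ with $A$ abelian of odd order. If $1\ne a\in A$, then $\mathbf ia+(\mathbf ia)^{-1}$ and $\mathbf ja+(\mathbf ja)^{-1}$ do not commute. So $A=1$, contrary to the hypothesis.

Hence some ring commutator of $g+g^{-1}$ and $h+h^{-1}$ is non-zero. Its support has at most $8$ elements, so at least $n/8$ of its translates are linearly independent. It vanishes on $V_\chi$ when $m_\chi=1$, because symmetric elements act there as scalars. This proves (1).

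(2) Let $\Theta=\sum_{\chi(1)\le d}\chi(1)\chi$ and $\psi\in\mathrm{Irr}(G)$. The character $\psi\Theta$ is contained in $\psi(1)$ times the regular character and has more than half of its degree. So it has a constituent $\chi'$ of degree at most $d$. Then $\psi$ is a constituent of $\bar\chi\chi'$ for some $\chi$ with $\chi(1)\le d$.
\end{proof}

\begin{thm}\label{small}
If $G$ is neither abelian nor $Q_8\times C_2^r$, and $d\le L^{c_1}$, then $\log D(G)\ge n^{0.51}$.
\end{thm}
\begin{proof}
All character degrees are at most $M=L^{2c_1}$. By Theorem \ref{known}(2), $G$ has an abelian subgroup $A$ of index at most $M^8$. Let $a\in A$ have the largest order, say $s$. Comparing Sylow subgroups gives $e\le sM^8$. We take $C=1$ and $\delta_b=\disc f_b$.

Let $m_b\ge2$ and let $\ell>\sqrt n$ be a prime with $\ell\nmid n$ and $\ell\equiv1\pmod e$. The polynomial $\delta_b$ on $J_b/\ell J_b$ has degree at most $M^2$. By Lemma \ref{real}(2) it has an absolutely irreducible factor of multiplicity one defined over $\F_\ell$. So its zeros have density at most $M^2/\ell$. By B\'ezout's inequality, the zeros of that factor at which $\delta_b$ is singular have density at most $M^4/\ell^2$. Theorem \ref{known}(7) now shows that the non-singular zeros have density at least $(1-o(1))/\ell$.

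In Cases 1 and 2 we deduce, for a suitable family $\B$, random set $S$ and primes $\ell\ge8M^4|\B|$, that
\begin{equation}\label{own}
\Pr(v_\ell(\delta_b)=1)\ge\frac1{2\ell},\qquad \Pr(v_\ell(\delta_b)>0,\ v_\ell(\delta_{b'})>0)\le\frac{2M^4}{\ell^2}\quad(b\ne b').
\end{equation}
It follows that each $b\in\B$ owns $\ell$ with probability at least $1/(4\ell)$.

\smallskip\noindent{\bf Case 1: $s\ge M^{1000}$.}
Let $\B$ consist of the components with $m_b\ge2$ on which every eigenvalue of $a$ has order at least $s^{0.99}$. At most $s^{0.99+o(1)}$ of the $s$th roots of unity have smaller order. By Frobenius reciprocity each of them occurs in characters of total weight at most $M/s$. So Lemma \ref{mass} gives $|\B|\ge n/(20M^2)$. Counting the conjugates of one eigenvalue of $a$ shows that every Galois orbit in $\B$ has length at least $s^{0.98}\ge en^{-0.03}$.

Let $\mathcal L$ be the set of primes $\ell\equiv1\pmod e$ in $(n^2,n^{c_0}]$. By Theorem \ref{known}(1), $\rho=\sum_{\mathcal L}1/\ell\ge n^{-0.01}/e$. Let $S$ be a uniformly random inverse closed set. Fix at most two components and at most two primes of $\mathcal L$. Let $R$ be the image of $\Z G$ in the corresponding representations and their duals, modulo the squares of these primes. Then $\log|R|=O(M^2L)$.

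Let $\xi_0$ be a non-zero additive map from the symmetric part of $R$ to $\mathbb R/\Z$, and put $\xi(x)=\xi_0(x+x^*)$. Some $g\in G$ has $\xi(g)\ne0$, so Lemma \ref{rec} gives $\sum_{i=1}^s\|\xi(ga^i)\|^2\ge\sqrt s$. The Fourier coefficient of the distribution of $S$ at $\xi_0$ therefore has modulus at most $\exp(-\sqrt s/2)=o(1/|R|)$. Thus $S$ takes every symmetric value in $R$ with $1+o(1)$ times the uniform probability. This proves \eqref{own}.

Let $Z$ be the number of primes in $\mathcal L$ owned by members of a given orbit, of length $k$. Then $\Ex Z\ge k\rho/4\ge n^{-0.04}/4$. The equidistribution for two primes gives $\Ex Z(Z-1)\le2(kM^2\rho)^2$. Hence $\Pr(Z>0)\ge(\Ex Z)^2/\Ex Z^2\ge n^{-0.05}$. So for some $S$, Lemma \ref{count}(2) applies with $t\ge n^{-0.05}|\B|\ge n^{0.9}$.

\smallskip\noindent{\bf Case 2: $s<M^{1000}$ and $d<L^{1/5}$.}
Now $e=L^{O(1)}$, and the image of each irreducible representation has order at most $M^8s^{d^2}=n^{o(1)}$. Every chief factor of $G$ embeds in such an image. So inside the kernel of a character with $m_\chi\ge2$ there is $N\trianglelefteq G$ with $n^{0.55}\le|G/N|\le n^{0.551}$. Let $\B$ consist of the components of $G/N$ with $m_b\ge2$. By Lemma \ref{mass}(1) for $G/N$, we have $n^{0.54}\le|\B|\le n^{0.551}$. Let $\mathcal L$ be the set of primes $\ell\equiv1\pmod e$ in $(n^{0.58},n^{0.6}]$, so that $\sum_{\mathcal L}1/\ell\ge n^{-0.01}$.

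For each set $\{x,x^{-1}\}\subseteq G/N$ choose an integer $i$ uniformly and independently from $[0,|N|/2]$. Let $S$ be an inverse closed set with $2i$ elements in each of the cosets $x$ and $x^{-1}$. Given $b,b'$, let $Q$ be the quotient of $G$ by the intersection of their kernels, so $|Q|=n^{o(1)}$. The image of $S$ in $\Z Q$ has one coefficient for each set $\{y,y^{-1}\}\subseteq Q$, and these coefficients are independent.

Each coefficient has as an independent summand $2$ or $4$ times a sum of at least $n^{0.54}$ of the variables $i$. Such a sum is unimodal, and its largest point probability is $O(|N|^{-1}n^{-0.27})=O(n^{-0.7})$. So each coefficient lies in a given class modulo any odd $q$ with probability $1/q+O(n^{-0.7})$. In particular the joint distribution modulo $\ell$ is within a factor $1+o(1)$ of uniform.

Now fix residues modulo $\ell$ giving a non-singular zero of $\delta_b$, and a coefficient with non-zero partial derivative there. Given the other coefficients, the condition $v_\ell(\delta_b)\ge2$ determines this one modulo $\ell^2$. So it has conditional probability $O(n^{-0.1})$. This proves \eqref{own}.

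For some $S$ there are therefore at least $n^{0.53}/4$ pairs $(b,\ell)$ such that $b$ owns $\ell$. The norm of $\delta_b$ is at most $(2n)^{eM^2}$, so each $b$ owns only $L^{O(1)}$ primes. Lemma \ref{count}(2) applies with $t\ge n^{0.52}$.

\smallskip\noindent{\bf Case 3: $s<M^{1000}$ and $d\ge L^{1/5}$.}
Let $P$ be a product of $\lceil L^{0.99}\rceil+3$ distinct primes $\ell\equiv1\pmod e$ with $M<\ell\le L^{O(1)}$. Then $P=n^{o(1)}$. Each Galois orbit of characters has weight at most $eM^2/n$. So there is a family of characters of degree at least $d$ with weight between $n^{-0.2}$ and $n^{-0.1}$. It has at least $n^{0.7}$ components and is free modulo $P$ by Lemma \ref{free}(1).

Use three primes as in Proposition \ref{force}(1) to make $\Gal(f_b/E)=S_{m_b}$. At each other prime we may let Frobenius have one cycle of each length in any chosen set of primes below $\sqrt{m_b}$, and fix the other roots. This gives at least $2^{L^{0.05}}$ choices for its order. So we can give different components different sequences of orders. Their splitting fields over $E$ are then distinct, and Lemma \ref{count}(1) completes the proof.
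\end{proof}

\begin{thm}\label{frob}
Let $G=A\rtimes\langle g\rangle$ be a Frobenius group of odd order, with abelian kernel $A$ and complement of prime order $p\ge L^{200}$. Put $r=(|A|-1)/p$, and suppose that $r>L^{50}$ or that $|A|$ is prime. Then $\log D(G)\gg\sqrt n\,L$.
\end{thm}
\begin{proof}
The group has $r$ non-linear characters, all non-real and of degree $p$, and $n\le2rp^2$.

\smallskip\noindent{\bf Case 1: $r>L^{50}$.}
It suffices to prove that $\log D(G)\gg rp/L^{20}$. Suppose first that every Galois orbit of non-linear characters has length at most $r/L^{20}$. Then some Galois stable set of them has size between $r/L^{20}$ and $2r/L^{20}$. There are four odd primes below $3L$ not dividing $n$, so Lemma \ref{free}(1) and Proposition \ref{force}(1) give the bound. We may thus assume that some orbit is longer than $r/L^{20}$.

The element $g$ and inversion generate a group of order $2p$ which acts freely on the non-trivial elements of $A$ and of $\mathrm{Irr}(A)$. Let $a$ and $\lambda$ run over representatives of the respective orbits. Put $T_{a,j}=\{g^iag^{i+j}:i\in\Z/p\Z\}$. Then $T_{a,j}^{-1}=T_{a^{-1},j}$, and the sets $T_{a^{\pm1},j}$ are pairwise disjoint. Choose a prime $\ell\equiv1\pmod n$ with $\ell\le n^{c_0}$. Take independent sets $I_a$ from Lemma \ref{four}, with $s=p$ and $P=\ell^2$, and put
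$$S=\bigcup_a\bigcup_{j\in I_a}(T_{a,j}\cup T_{a^{-1},j}).$$
In the representation induced from $\lambda$, let $v$ afford $\lambda$ and let $v_\zeta=\sum_i\zeta^{-i}g^iv$, where $\zeta$ is a primitive $p$th root of unity. Direct computation gives $Sv_\zeta=y(\lambda,\zeta)v_{\bar\zeta}$, where
$$y(\lambda,\zeta)=\sum_a\gamma_{\lambda,\zeta}(a)\sum_{j\in I_a}\zeta^j,\qquad\gamma_{\lambda,\zeta}(a)=\sum_i\zeta^{-2i}(\lambda+\bar\lambda)(g^{-i}ag^i).$$

For fixed $\zeta$ the functions $\gamma_{\lambda,\zeta}$ on $A$ involve disjoint sets of characters, so they are linearly independent modulo $\ell$. They vanish at $1$, are invariant under inversion, and are all multiplied by the same scalar under conjugation by $g$. So they stay independent on the representatives $a$. It follows that the numbers $y(\lambda,\zeta)$ are uniform and pairwise independent modulo $\ell^2$. There are fewer than $\ell$ of them. Hence, for some $S$, a chosen one has valuation $1$ and all the others are units.

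The square roots of $\delta=y(\lambda,\zeta)y(\lambda,\bar\zeta)$ are eigenvalues of $Cay(G,S)$. These numbers $\delta$ are indexed Galois equivariantly by the pairs $(\{\chi,\bar\chi\},\{\zeta,\bar\zeta\})$, where $\chi=\lambda^G$. As $p\nmid|A|$, the Galois group acts independently on $\chi$ and $\zeta$. Choosing $\chi$ in the long orbit, we can apply Lemma \ref{count}(2) with $t\ge r(p-1)/(4L^{20})$.

\smallskip\noindent{\bf Case 2: $r\le L^{50}$, and $A=\langle a\rangle$ has prime order $q=pr+1$.}
Let $H\le\F_q^\times$ have order $p$, let $\zeta$ be a primitive $q$th root of unity, and put $x_i=\zeta^i+\zeta^{-i}$ and $\eta=\sum_{i\in H}x_i$. The field $K=\Q(\eta)$ has degree $r/2$, and the conjugates of $\eta$ form a basis of it. Let $Y\subseteq A\setminus\{1\}$ be a union of $j$ orbits of $\pm H$, where $1\le j\le r/2$ is chosen below. Put
$$S=\{a,a^{-1}\}\cup Y\{g,\dots,g^{p-1}\}.$$
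In the representation induced from $a\mapsto\zeta$, the set $Y$ acts as a scalar $y$, a sum of $j$ conjugates of $\eta$. So $S+y$ acts as $\mathrm{diag}(x_i)_{i\in H}$ plus $y$ times the all-ones matrix. Its characteristic polynomial is
$$f=f_0-yf_0',\qquad f_0=\prod_{i\in H}(x-x_i).$$
We show that $\Gal(f/K)=S_p$ and that the $r/2$ conjugates of $f$ have distinct splitting fields over $K$. Lemma \ref{count}(1) then gives $\log D(G)\gg rp\log p\gg\sqrt n\,L$.

\emph{The prime above $q$.} The number $\pi=x_1-2$ is a uniformizer of the totally ramified field $\Q_q(x_1)$. Modulo $\pi$ we have $y\equiv2pj\not\equiv0$ and $f(x+2)\equiv x^{p-1}(x-py)$. From $x_i-2=i^2\pi+\frac1{12}i^2(i^2-1)\pi^2+\cdots$ and $\sum_{i\in H}i^{-2}\equiv0\pmod q$, we get
$$\frac{f(2)}{f_0(2)}=1+y\sum_{i\in H}\frac1{x_i-2}\equiv1-\frac{py}{12}\equiv1-\frac j{6r^2}\not\equiv0\pmod\pi,$$
since $0<6r^2-j<q$. Now $f_0(2)$ is a uniformizer of $K\Q_q$. So over this field $f(x+2)$ is the product of a linear factor and an Eisenstein factor of degree $p-1$. The ramification is tame, so inertia contains a $(p-1)$-cycle. The local splitting field contains the $(p-1)$th roots of unity, and $p-1\nmid q-1$. Hence a point stabilizer in $\Gal(f/K)$ has order greater than $p-1$.

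\emph{Irreducibility.} If $r=2$, then $K=\Q$ and $y=-1$. Were $f$ reducible, it would have an integer root congruent to $2-p$ modulo $q$. But its least root lies in $(-p-2,2-p)$, and by interlacing the others lie in $(-2,2)$. So $f$ is irreducible.

If $r\ge4$, choose $j$ with $(2pj)^r\not\equiv1\pmod q$. This is possible, since otherwise the numbers $2^ij$, with $0\le i\le4$ and $j\le r/2$ odd, would be more than $r$ distinct $r$th roots of unity in $\F_q$. Then $N_{K/\Q}(y)\equiv(2pj)^{r/2}\not\equiv0,\pm1\pmod q$. So some prime $\mathfrak l\mid y$ of $K$ has norm $\not\equiv\pm1\pmod q$, and is therefore inert in $\Q(x_1)$. The $x_i$, $i\in H$, remain distinct modulo $\mathfrak l$, so $f\equiv f_0$ is irreducible modulo $\mathfrak l$. In both cases Theorem \ref{known}(4) now gives $\Gal(f/K)=S_p$.

\emph{Distinct splitting fields.} Suppose that $f$ and $\sigma f$ have the same splitting field, where $\sigma\in\Gal(K/\Q)$. Then they have roots $\alpha$ and $\alpha'$ with $K(\alpha)=K(\alpha')$. Write $\alpha=\tau+\tau^{-1}$ and $\alpha'=\tau'+\tau'^{-1}$. By interlacing, each conjugate of $f$ has at most one root outside $[-2,2]$, and that root has modulus at most $n$. As $\alpha$ and $\alpha'$ are conjugate, $h(\tau)=h(\tau')\le L/p$. This height is positive, since $K(\alpha)/K$ is not abelian.

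The field $\Q(\tau,\tau')$ has degree at most $2q\le pL^{51}$. By Theorem \ref{known}(9), $\tau$ and $\tau'$ are multiplicatively dependent. Their heights are equal, so after inverting $\tau'$ if necessary, $\tau'=\omega\tau$ for a root of unity $\omega$.

If $\omega\ne\pm1$, then $\tau=(\alpha'-\bar\omega\alpha)/(\omega-\bar\omega)$ lies in a CM field. One of its conjugates has modulus $1$, hence all do, and $h(\tau)=0$, a contradiction. So $\alpha'=\pm\alpha$. Taking traces to $K$ gives $\sigma(\eta+py)=\pm(\eta+py)$. Comparing coefficients modulo $p$ in the basis of conjugates of $\eta$ shows that $\sigma=1$.
\end{proof}

\section{\bf Proof of the main Theorem}
\noindent{\bf Proof of Theorem \ref{main}.}
The extraspecial $2$-group of minus type has rational linear characters and one further character, which has degree $\sqrt{n/2}$ and indicator $-1$. So the splitting field of any of its Cayley graphs is that of a rational polynomial of degree $\sqrt{n/8}$. This proves the last assertion.

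By \cite{AJ,ABM}, the listed groups have $D(G)=1$ and all other non-abelian groups have $D(G)\ge2$. So it suffices to show that $\log D(G)\gg\sqrt n\,L$ when $n$ is large and $G$ is neither abelian nor $Q_8\times C_2^r$. By Theorem \ref{small} we may assume that $d>L^{c_1}$. Let $X$ be the set of irreducible characters of degree at least $d$.

It is enough to find a family $\B$ to which Proposition \ref{force} applies and for which
\begin{equation}\label{goal}
\sum_{b=(\chi,\mu)\in\B}\chi(1)m_b\gg n,\qquad m_b\gg\chi(1)n^{-0.4}\quad(b\in\B).
\end{equation}
Indeed, if half of the sum comes from $\chi(1)<n^{0.45}$, then $\sum m_b\gg n^{0.55}$. Otherwise the components with $\chi(1)\ge n^{0.45}$ have $\log m_b\gg L$, and they have $\sum m_b\gg\sqrt n$ because $\chi(1)\le\sqrt n$.

Put $U=\min(0.4d,n^{0.4})$. Let $u$ be the largest prime power not exceeding $U$ which is the order of an element of $G$, with $u=1$ if there is none. No prime in $(u,U]$ divides $n$. Let $u_0$ be a large absolute constant.

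\smallskip\noindent{\bf Case 1: $u\ge u_0$.}
Let $C$ be cyclic of order $u$. Sum $\chi(1)\dim\ee_\mu V_\chi$ over $\chi\in X$ and $\mu\in\mathrm{Irr}(C)$. The pairs with $\dim\ee_\mu V_\chi\ge5\chi(1)/(6u)$ contribute at least $n/12$. Each $\mu$ contributes at most $n/u$, so those of order less than $u/100$ contribute at most $n/100$. At most seven orders remain, and one of them, say $s$, contributes at least $n/100$. The corresponding components form a family satisfying \eqref{goal}, and $m_b\ge3$ because $u\le0.4d$.

If $u\ge L^{100}$, let $P$ be a product of $\lceil7L\rceil$ distinct primes congruent to $1$ modulo $n$, each at most $n^{c_0}$. Then $\log P=O(L^2)$, so Lemma \ref{free}(3) and Proposition \ref{force}(2) apply.

If $u<L^{100}$, take four primes congruent to $1$ modulo $u$, each at most $u^{c_0}$. They lie in $(u,U]$, so they do not divide $n$. Also $m_b\ge\frac56L^{c_1-100}\ge3u^{c_0}L$. As $u_0$ is large, Lemma \ref{free}(3) and Proposition \ref{force}(1) apply.

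\smallskip
From now on $u<u_0$. Let $t$ be the largest divisor of $n$ composed of primes below $u_0$. The Sylow subgroups for these primes have exponent below $u_0$, and every other prime factor of $n$ exceeds $U$. Let $t_0$ be a constant which is large in terms of $u_0$.

\smallskip\noindent{\bf Case 2: $t>t_0$.}
Form $P=\ell_1\ell_2\ell_3\ell^3$ from the first four primes above $u_0$. They do not divide $n$. Some Sylow $p$-subgroup with $p<u_0$ is large. So it has a large abelian subgroup and, its exponent being bounded, a large elementary abelian subgroup. Let $k$ be the least power of $p$ with $k\ge4P$.

The function $\phi=n^{-1}\sum_{\chi\in X}\chi(1)\chi$ satisfies $\phi(1)\ge1/2$ and $\sum_g|\phi(g)|^2\le1$. So at most $16k^2$ elements have $|\phi(g)|>1/(4k)$. As $t_0$ is large, the elementary abelian subgroup has a subgroup $C$ of order $k$ containing none of them except $1$. Then
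$$\sum_{\chi\in X}\chi(1)\dim\ee_1V_\chi=\frac nk\sum_{g\in C}\phi(g)\ge\frac n{4k}.$$
The characters with $\dim\ee_1V_\chi\ge\chi(1)/(8k)$ contribute at least $n/(8k)$. As $k$ is bounded, they give a family satisfying \eqref{goal}, with $m_b\ge d/(16k)\ge3\ell L$. Lemma \ref{free}(2) and Proposition \ref{force}(1) apply.

\smallskip\noindent{\bf Case 3: $t\le t_0$.}
We claim that no non-abelian composition factor $T$ of $G$ has order divisible by a prime greater than $U$. Such a $T$ is large, while the part of $|T|$ composed of primes up to $U$ is bounded. By the classification of finite simple groups, $T$ is of Lie type in some characteristic $q>U$, and so $q(q^2-1)/2$ divides $|T|$. One of $q\pm1$ is divisible by $6$. It has a prime factor $p>U$, and $p\le(q+1)/6<n^{1/3}$.

Let $N$ be the intersection of the kernels of the characters of degree less than $(q-1)/2$. By Theorem \ref{known}(3), $G/N$ has a normal Sylow $q$-subgroup. So $N\ne1$, and these characters have weight at most $1/2$. Hence $d\ge(q-1)/2$ and $p\le0.4d$. This contradicts $p>U$ and proves the claim.

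So $G$ is $\pi$-separable for the set $\pi$ of primes above $U$, and has a Hall $\pi$-subgroup $H$, of index $t$. This subgroup has odd order, and it is non-abelian because $d>t$. A Cayley graph over $G$ with $S\subseteq H$ is a disjoint union of copies of $Cay(H,S)$, so $D(G)\ge D(H)$. If $H$ is covered by Theorem \ref{small}, Case 1 or Case 2, we are done. Otherwise we replace $G$ by $H$. Thus we may assume that $t=1$.

Now $G$ is solvable of odd order, and all prime factors of $n$ exceed $U$. As $U^2>2d$, every character degree up to $d$ is $1$ or a prime.

Suppose that $G$ has a central subgroup $C$ of prime order. Then $|C|>L^{100}$. The components with $\chi\in X$ and $\mu\ne1$ have $m_b=\chi(1)$ and satisfy \eqref{goal}, so we finish as in Case 1. Hence we may assume that $Z(G)=1$.

Let $N$ now be a minimal normal subgroup and put $A=C_G(N)$. Then $\mathrm{Irr}(N)$ is a faithful irreducible module for $G/A\ne1$. More than half of its elements lie under characters of degree at most $d$, and the non-trivial ones among them have orbits of prime length. The group $G/A$ acts faithfully on one such orbit, of length $p\le d$. Being solvable, it is a subgroup $C_p\rtimes C_k$ of $AGL_1(p)$, and $C_p$ fixes no non-trivial character of $N$.

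Suppose that $k>1$, so $k\ge3$. Every character of $N$ with an orbit of prime length is then fixed by one of the $p$ conjugates of $C_k$. Each conjugate fixes exactly $|N|^{1/k}$ characters \cite[Theorem 15.16]{I}. This gives $2p>|N|^{1-1/k}\ge U^2$, a contradiction. So $|G:A|=p$.

The characters of $G$ which are non-trivial on $N$ are induced from $A$, and those of degree at most $d$ are induced from linear characters. So the linear characters of $A$ have weight $1/|A'|>1/2-1/|N|$. As $|A|$ is odd, $A$ is abelian and $d=p$. Since $Z(G)=1$, the group $G=A\rtimes C_p$ is a Frobenius group. If $(|A|-1)/p\le L^{50}$, then $|A|<U^2$, so $|A|$ is prime. Theorem \ref{frob} therefore applies. This completes the proof. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{allk}.}
If $G$ is abelian, all eigenvalues lie in the maximal real subfield of $E$. They generate it when $S=\{g,g^{-1}\}$ with $g$ of order $e$. So $D(G)=\max(1,\varphi(e)/2)$. By Theorem \ref{main}, a group in (3) has $n\le12$ or $c\sqrt n\log n\le\log k$, whence $n=O((\log k/\log\log k)^2)$. Conversely, let $m\ge2$ be the largest power of $2$ with $m!\le k$. Then $m\gg\log k/\log\log k$, and the extraspecial group of minus type and order $8m^2$ belongs to (3). \hfill$\Box$

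\end{document}
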